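# Bisimilarity, Weak Pullbacks, and Measurable Cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisimilarity in the sense of Aczel and Mendler agrees with behavioural equivalence whenever the type functor preserves weak pullbacks. Exactly which set functors have this completeness property has remained open. We settle the question. Leaving aside functors whose coalgebras all behave alike, completeness is equivalent to weak preservation of pullbacks over sets no larger than the number of behaviours. We deduce that it is equivalent to preservation of *all* weak pullbacks for a large class of functors, including all finitary functors and all functors without a final coalgebra. For arbitrary functors, this equivalence depends on set theory: it holds if there is no inner model with a measurable cardinal, and it fails if there is a measurable cardinal. Under mild non-degeneracy assumptions, we also determine the finitary functors for which bisimilarity is transitive on each coalgebra, and those that admit any sound and complete relator. Finally, we characterize when heterogeneous similarity relations compose in the presence of state labels.

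## 1 Introduction

Bisimulations are the standard certificates for equal behaviour of state-based systems. Universal coalgebra [20] defines them for all system types at once. A system type is a set functor $F$, and a bisimulation is a relation that carries an $F$-coalgebra structure compatible with both projections [1]. Bisimilar states are always behaviourally equivalent. The converse, *completeness*, holds if $F$ preserves weak pullbacks, which is one of the main reasons why this hypothesis is so common.

For other functors, one turns to lax extensions [18] or to the relational connectors of Nora, Rot, Schröder, and Wild [19]. These authors equip every functor with a canonical *identity connector*, which recovers the classical notion of bisimulation when weak pullbacks are preserved. It has not been known exactly when the classical notion must be given up. Goncharov et al. [10] name the characterization of functors with complete bisimilarity as an important open question.

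We answer this question. If $F1$ has at most one element, then all states behave alike, and completeness is a condition on products. For all other functors, completeness is equivalent to weak preservation of pullbacks over sets whose size does not exceed the number of behaviours (Theorem 3.6).

We then determine when the size restriction can be dropped, so that **bisimilarity is complete if and only if $F$ preserves weak pullbacks**. In ZFC, this holds for all finitary functors, all intersection-preserving functors, and all functors without a final coalgebra. It holds for arbitrary functors if there is no inner model with a measurable cardinal (Theorem 4.4). On the other hand, a measurable cardinal yields an accessible counterexample (Theorem 4.6). Thus, for $|F1|\ge2$, failure of the converse of the Aczel–Mendler theorem is equiconsistent with the existence of a measurable cardinal.

The same method gives exact criteria for two weaker forms of completeness (Section 5). We conclude with a heterogeneous question raised in [19], namely when similarity for a composite connector is witnessed by an intermediate system. We answer it for systems with arbitrary state labels (Section 6). Full proofs are in the appendix.

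**Related work.** Gumm and Schröder show that $F$ preserves weak pullbacks iff bisimulations are closed under composition, and that $F$ weakly preserves kernel pairs iff every congruence is a bisimulation [13, 15]. These results concern *all* bisimulations or congruences, whereas completeness concerns only the greatest ones. Theorem 4.6 shows that the difference matters. We use their decomposition of pullbacks into inverse images and surjective pullbacks. The hypothesis $|F1|\neq1$ also appears in their characterization of inverse image preservation by closure operators [15].

Goncharov et al. prove that preservation of 1/4-iso pullbacks yields a sound and complete relator, and that normality is essentially necessary for soundness [10]. They also show that accessible functors extend to the category of relations only if they preserve weak pullbacks [11]. Theorem 5.3 is a converse of the first result, and follows the pattern of Marti and Venema's negative result on the neighbourhood functor [18].

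Filters of supports go back to Trnková [21] (see also [12]), and their use in counting elements to Koubek [17]. Measurable cardinals [4, 21] and regular ultrafilters [2] have previously been used to study limit-preserving set functors.

## 2 Preliminaries: Supports, Coalgebras, and Relators

We work in ZFC, treating functors as definable classes.

**Set functors and supports.** On non-empty sets and maps, every set functor is isomorphic to one that preserves inclusions and finite intersections [3]. The value at $\emptyset$ affects neither bisimilarity nor behavioural equivalence, so *we assume throughout that functors preserve inclusions and finite intersections*.

A *support* of $a\in FX$ is a set $A\subseteq X$ such that $a\in FA$. The supports of $a$ form a possibly improper filter $\mathrm{Supp}(a)$. The functor $F$ is *finitary* if every element has a finite support. The *image* of a filter $\mathcal F$ on $X$ under $f\colon X\to Y$ is
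$$f_*\mathcal F=\{B\subseteq Y\mid f^{-1}[B]\in\mathcal F\}.$$
We say that $F$ *preserves inverse images* if $Ff(a)\in FB$ implies $a\in F(f^{-1}[B])$. Equivalently,
$$\mathrm{Supp}(Ff(a))=f_*\mathrm{Supp}(a)\qquad\text{for all } f \text{ and } a. \tag{2.1}$$

**Weak pullbacks.** Given $f\colon X\to W$ and $g\colon Y\to W$, a pair $(a,b)\in FX\times FY$ is *matching* if $Ff(a)=Fg(b)$. A *coupling* of $(a,b)$ is an element $c\in F(X\times_WY)$ such that $F\pi_1(c)=a$ and $F\pi_2(c)=b$.

The functor $F$ *weakly preserves pullbacks over $W$* if, for all such $f,g$, every matching pair has a coupling. It *preserves weak pullbacks* if this holds for all $W$. It *weakly preserves kernel pairs* if matching pairs have couplings whenever $f=g$.

**Universal coalgebra.** An *$F$-coalgebra* is a set $C$ of states with a map $\gamma\colon C\to FC$. We call $\gamma(x)$ the *transition* of $x$. A *morphism* $h\colon(C,\gamma)\to(D,\delta)$ satisfies $Fh\cdot\gamma=\delta\cdot h$. Two states, possibly of different coalgebras, are *behaviourally equivalent* if morphisms into a common coalgebra identify them. This is an equivalence relation, and we call its classes *behaviours*.

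A coalgebra is *simple* if its states have pairwise distinct behaviours. Every coalgebra has a simple quotient, obtained by factoring out behavioural equivalence [1, 15]. A final coalgebra $Z$ has exactly one state for each behaviour, and $FZ\cong Z$ by Lambek's lemma.

**Lemma 2.1.** *Let $S$ be a simple coalgebra and $w\in FS$. Then $S$ is a subcoalgebra of a simple coalgebra that has at most one additional state and contains a state with transition $w$.*

*Proof.* Adjoin a state with transition $w$ and take the simple quotient. The quotient map is injective on $S$. ∎

**Relators and connectors.** For relations $r\colon X\nrightarrow Y$ and $s\colon Y\nrightarrow Z$, we write $s\cdot r$ for the composite and $r^\circ$ for the converse. Maps are identified with their graphs. A *relator* $R\colon F\to G$ assigns to each $r\colon X\nrightarrow Y$ a relation $Rr\colon FX\nrightarrow GY$, monotonically in $r$. It is a *connector* [19] if it is also *natural*:
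$$R(g^\circ\cdot r\cdot f)=(Gg)^\circ\cdot Rr\cdot Ff .$$
A relation $r$ between coalgebras $(C,\gamma)$ and $(D,\delta)$ is an *$R$-simulation* if $x\mathrel ry$ implies $\gamma(x)\mathrel{Rr}\delta(y)$. We write $x\preceq_Ry$ if some $R$-simulation relates $x$ to $y$. A relator $R\colon F\to F$ is *sound* if $\preceq_R$ is always contained in behavioural equivalence, and *complete* if it always contains it.

The *Barr relator* is $\overline Fr=F\pi_2\cdot(F\pi_1)^\circ$, where $\pi_1,\pi_2$ are the projections of $r$. We reserve the terms *bisimulation* and *bisimilarity* for $\overline F$-simulations and $\preceq_{\overline F}$. The Barr relator is sound, and graphs of morphisms and their converses are bisimulations [1, 20].

## 3 Completeness of Bisimilarity

We test pullbacks by placing their base inside a simple coalgebra. This requires a sufficient supply of behaviours.

**Definition 3.1.** A functor $F$ is *bisimulation-complete* if any two behaviourally equivalent states, in any two $F$-coalgebras, are bisimilar. A set $W$ is *realizable* if $|W|\le|S|$ for some simple $F$-coalgebra $S$.

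The following is standard (cf. [8]).

**Lemma 3.2.** *If $F$ has a final coalgebra $Z$, then $W$ is realizable iff $|W|\le|Z|$. Otherwise, every set is realizable.*

Two behaviours suffice to test all inverse images.

**Lemma 3.3.** *If $F$ is bisimulation-complete and $|F1|\ge2$, then $F$ preserves inverse images.*

Surjective pullbacks can be tested within a single coalgebra.

**Lemma 3.4.** *Suppose that bisimilarity is transitive on each $F$-coalgebra. Let $f\colon X\to W$ and $g\colon Y\to W$ be surjective, with $W$ realizable. Then every matching pair has a coupling.*

Together, the two tests give the following.

**Proposition 3.5.** *Let $F$ be bisimulation-complete, with $|F1|\ge2$. Let $(a,b)$ be a matching pair for $f\colon X\to W$ and $g\colon Y\to W$. If $Ff(a)$ has a realizable support, then $(a,b)$ has a coupling.*

**Theorem 3.6 (Characterization of completeness).** *Let $F$ be a set functor.*

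1. *If $|F1|\le1$, then $F$ is bisimulation-complete iff the canonical map $F(X\times Y)\to FX\times FY$ is surjective for all non-empty $X,Y$.*
2. *If $|F1|\ge2$, then $F$ is bisimulation-complete iff it weakly preserves pullbacks over every realizable set.*

**Example 3.7.** The case distinction is necessary. Let $FX$ consist of the finite formal integer combinations of elements of $X$ with coefficient sum $1$. Then $|F1|=1$, and multiplying coefficients produces couplings in $F(X\times Y)$. So $F$ is bisimulation-complete. It does not preserve inverse images, since identifying $y$ with $z$ sends $x+y-z$ to $x$.

Completeness also marks the exact range in which classical bisimilarity is captured by a connector. We write $\mathsf{Id}^{\mathsf c}_F$ for the identity connector of [19], which is the least lax extension of $F$.

**Corollary 3.8.** *For every set functor $F$, the following are equivalent.*

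1. *$F$ is bisimulation-complete.*
2. *Bisimilarity coincides with $\preceq_L$ for some connector $L\colon F\to F$.*
3. *Bisimilarity coincides with $\preceq_L$ for $L=\mathsf{Id}^{\mathsf c}_F$.*

## 4 Necessity of Weak Pullback Preservation

We next ask whether a bisimulation-complete functor can violate weak pullback preservation over a set that is too large to be realizable.

### 4.1 Hidden Filters

Such a violation needs an element all of whose supports are larger than the final coalgebra. By Lambek's lemma, this element has few images over the final coalgebra. The same then holds for its filter of supports.

**Definition 4.1.** Let $\kappa$ be an infinite cardinal. A filter $\mathcal F$ on $X$ is *$\kappa$-hidden* if all its members have cardinality greater than $\kappa$, and there are at most $\kappa$ filters of the form $f_*\mathcal F$ with $f\colon X\to\kappa$.

Recall that an ultrafilter on $A$ is *uniform* if all its members have cardinality $|A|$. It is *$\kappa$-regular* if it has members $A_\xi$, for $\xi<\kappa$, such that each point lies in $A_\xi$ for only finitely many $\xi$. It is *countably complete* if it is closed under countable intersections, equivalently if every map $A\to\mathbb N$ is constant on one of its members. A measurable cardinal exists iff some set carries a non-principal countably complete ultrafilter, and every such set has cardinality greater than $2^{\aleph_0}$ [16].

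**Lemma 4.2.** *Let $\mathcal F$ be a $\kappa$-hidden filter, and let $A\in\mathcal F$ have least cardinality.*

1. *Every image of $\mathcal F$ on a set of cardinality $\kappa$ has a member of cardinality less than $\kappa$.*
2. *$\mathcal F$ has no least member under inclusion.*
3. *$A$ carries a uniform ultrafilter that is not $\kappa$-regular.*
4. *If $\kappa<2^{\aleph_0}$, then $A$ carries a non-principal countably complete ultrafilter.*

We use the following result of inner model theory.

**Theorem 4.3 (Donder [7]).** *Suppose that there is no inner model with a measurable cardinal. Then every uniform ultrafilter on a set of cardinality $\lambda$ is $\kappa$-regular for every infinite $\kappa<\lambda$.*

It is needed only for the last case of our main result.

**Theorem 4.4 (Necessity of weak pullback preservation).** *Let $|F1|\ge2$, and assume one of the following.*

1. *$F$ has no final coalgebra.*
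2. *Every element of every $FX$ has a least support or a support of cardinality at most $2^{\aleph_0}$.*
3. *$F$ has fewer than $2^{\aleph_0}$ behaviours, and there is no measurable cardinal.*
4. *There is no inner model with a measurable cardinal.*

*Then $F$ is bisimulation-complete iff it preserves weak pullbacks.*

*Proof (sketch).* If $F$ is bisimulation-complete and some matching pair has no coupling, then Proposition 3.5 and (2.1) produce a $\kappa$-hidden filter of supports, where $\kappa$ is the size of the final coalgebra. Each assumption excludes this. ∎

**Example 4.5.** Case 2 covers all finitary functors, all intersection-preserving functors, and all functors with countable supports. For instance, systems weighted in a non-trivial commutative monoid $M$ are coalgebras for a finitary functor with $F1\cong M$. This functor preserves weak pullbacks iff $M$ is positive and refinable [14]. These are therefore exactly the monoids for which bisimilarity of weighted systems is complete.

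### 4.2 A Counterexample

Let $\mathcal U$ be a non-principal countably complete ultrafilter on a set $T$. Put $I=T\times T$, and let
$$\mathcal W=\{A\subseteq I\mid\{i\mid\{j\mid(i,j)\in A\}\in\mathcal U\}\in\mathcal U\}.$$
Define a subfunctor $E$ of the ultrafilter functor by
$$EX=\{p_*\mathcal W\mid p\colon I\to X\},\qquad Ef=f_* .$$

**Theorem 4.6.** *The functor $F=1+E$ is accessible, satisfies $|F1|=2$, and has a countable final coalgebra. It is bisimulation-complete but does not preserve weak pullbacks.*

*Proof (sketch).* Over a countable base, $\mathcal W$ concentrates on one fibre, so couplings arise by pairing maps. Over $T$, the two projections of $\mathcal W$ agree. A coupling for these projections would force $\mathcal W$ to contain the diagonal. ∎

Call $F$ *exceptional* if $|F1|\ge2$ and $F$ is bisimulation-complete without preserving weak pullbacks. Theorems 4.4 and 4.6 immediately give:

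**Corollary 4.7.**

1. *An exceptional functor with a countable final coalgebra exists iff a measurable cardinal exists.*
2. *The existence of an exceptional functor is equiconsistent with the existence of a measurable cardinal. There is no exceptional functor if $V=L$.*

## 5 Weaker Forms of Completeness

Completeness can be relaxed by comparing only states of the same coalgebra, or by allowing other relators. We take these in turn.

**Theorem 5.1 (Single systems).** *Suppose that $F$ has infinitely many behaviours and that every element of every $FX$ has a realizable support (e.g. because $F$ is finitary). Then the following are equivalent.*

1. *On each coalgebra, bisimilarity coincides with behavioural equivalence.*
2. *On each coalgebra, bisimilarity is transitive.*
3. *$F$ weakly preserves kernel pairs.*

In contrast to Theorem 4.4, dropping the hypothesis on supports here leads to a counterexample in ZFC.

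**Example 5.2.** Let $M=\{0,1,2\}$, with addition truncated at $2$. Let $QX$ be the monoid of finite formal $M$-combinations of injections $u\colon\omega_1\to X$. Let $Qf$ be the homomorphism that sends $u$ to $f\cdot u$ if this map is injective, and to $0$ otherwise. The functor $FX=1+X\times QX$ has infinitely many behaviours and satisfies conditions 1 and 2 of Theorem 5.1, but not condition 3.

A functor *preserves 1/4-iso pullbacks* if it preserves pullbacks in which one projection is bijective. Equivalently, it preserves those inverse images for which $f$ restricts to a bijection $f^{-1}[B]\to B$ [9]. Every such functor has a sound and complete relator [10]. We show that the condition is necessary.

**Theorem 5.3 (Arbitrary relators).** *Let $F$ be finitary and have arbitrarily large finite simple coalgebras. Then $F$ has a sound and complete relator iff it preserves 1/4-iso pullbacks.*

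## 6 Composites of Heterogeneous Simulations

Completeness asks for a system structure on a relation. Composition of heterogeneous similarity leads to a related problem. The composite of connectors $K\colon F\to G$ and $L\colon G\to H$ is given by
$$(L\cdot K)r=\bigcup_{r=s\cdot t}Ls\cdot Kt,$$
and $x\preceq_Ky\preceq_Lz$ implies $x\preceq_{L\cdot K}z$ [19]. We say that *similarity composes* for $(K,L)$ if, conversely, whenever $x\preceq_{L\cdot K}z$, there is such a state $y$ in some $G$-coalgebra.

**Definition 6.1.** For $t\colon A\nrightarrow B$, the connector $t\times K\colon A\times F\to B\times G$ compares labels by $t$ and transitions by $K$. A *labelled variant* of $(K,L)$ is a pair $(t\times K,s\times L)$ with $t\colon A\nrightarrow B$ left total and $s\colon B\nrightarrow C$ right total.

Write $\iota\colon X\to X_\bot=X+\{\bot\}$ for the inclusion. The pair $(K,L)$ is *serial* if every $a\in FX$ satisfies $a\mathrel{K\iota}b$ for some $b\in GX_\bot$, and every $c\in HX$ satisfies $b\mathrel{L(\iota^\circ)}c$ for some $b\in GX_\bot$.

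For $r\colon X\nrightarrow Z$, put
$$r_\bot=r\cup(X_\bot\times\{\bot\})\cup(\{\bot\}\times Z_\bot).$$
Let $t_r\colon X\nrightarrow r_\bot$ relate $x$ to the pairs with first component $x$. Let $s_r\colon r_\bot\nrightarrow Z$ relate the pairs with second component $z$ to $z$. Then $r=s_r\cdot t_r$.

**Theorem 6.2 (Composition of similarity).** *Let $(K,L)$ be serial. Then similarity composes for all labelled variants of $(K,L)$ iff*
$$(L\cdot K)r=Ls_r\cdot Kt_r\qquad\text{for all non-empty } r.$$

**Example 6.3 (Conformance testing).** Let $K$ be the ioco connector of [19], from specifications to input-enabled implementations, and let $L$ be its converse. The pair is serial, as undefined inputs can be sent to $\bot$.

The relation $(L\cdot K)r$ requires $r$-related successors for all common inputs and for some common output [19]. To obtain a witness over $r_\bot$, pair the successors for each input, using $\bot$ where one is undefined, and retain one such common output. So Theorem 6.2 applies. It recovers the result that compatible specifications have a common implementation [5], and extends it to state labels.

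## 7 Conclusions

We have characterized the set functors for which Aczel–Mendler bisimilarity is complete. For functors with more than one behaviour, preservation of weak pullbacks is necessary as well as sufficient, except for counterexamples whose existence has the consistency strength of a measurable cardinal.

Two questions remain. Corollary 4.7 determines the consistency strength of exceptional functors, but we have no exact combinatorial equivalent of their existence when the final coalgebra is large. Theorem 6.2 uses state labels in its necessity proof, and an exact criterion for a fixed pair of connectors without added labels is still missing.

## References

1. Aczel, P., Mendler, N.: A final coalgebra theorem. In: CTCS 1989. LNCS 389
2. Adámek, J., Koubek, V., Trnková, V.: How large are left exact functors? Theory Appl. Categ. 8 (2001)
3. Adámek, J., Trnková, V.: Automata and Algebras in Categories. Kluwer (1990)
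4. Blass, A.: Exact functors and measurable cardinals. Pacific J. Math. 63 (1976)
5. van den Bos, P., Janssen, R., Moerman, J.: n-Complete test suites for IOCO. Softw. Qual. J. 27 (2019)
6. Comfort, W.W., Negrepontis, S.: The Theory of Ultrafilters. Springer (1974)
7. Donder, H.-D.: Regularity of ultrafilters and the core model. Israel J. Math. 63 (1988)
8. Goldblatt, R.: Final coalgebras and the Hennessy–Milner property. Ann. Pure Appl. Logic 138 (2006)
9. Goncharov, S., Hofmann, D., Nora, P., Schröder, L., Wild, P.: Identity-preserving lax extensions and where to find them. In: STACS 2025. arXiv:2410.14440
10. Goncharov, S., Hofmann, D., Nora, P., Schröder, L., Wild, P.: Relators and notions of simulation revisited. In: LICS 2025. arXiv:2502.01790
11. Goncharov, S., Hofmann, D., Nora, P., Schröder, L., Wild, P.: The only distributive law over the powerset monad is the one you know. arXiv:2602.13144 (2026)
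12. Gumm, H.P.: From T-coalgebras to filter structures and transition systems. In: CALCO 2005. LNCS 3629
13. Gumm, H.P., Schröder, T.: Coalgebraic structure from weak limit preserving functors. In: CMCS 2000. ENTCS 33
14. Gumm, H.P., Schröder, T.: Monoid-labeled transition systems. In: CMCS 2001. ENTCS 44
15. Gumm, H.P., Schröder, T.: Types and coalgebraic structure. Algebra Universalis 53 (2005)
16. Jech, T.: Set Theory, 3rd edn. Springer (2003)
17. Koubek, V.: Set functors. Comment. Math. Univ. Carolin. 12 (1971)
18. Marti, J., Venema, Y.: Lax extensions of coalgebra functors and their logic. J. Comput. Syst. Sci. 81 (2015)
19. Nora, P., Rot, J., Schröder, L., Wild, P.: Relational connectors and heterogeneous simulations. arXiv:2410.14460 (2024)
20. Rutten, J.: Universal coalgebra: a theory of systems. Theor. Comput. Sci. 249 (2000)
21. Trnková, V.: On descriptive classification of set-functors I, II. Comment. Math. Univ. Carolin. 12 (1971)

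## A Omitted Details and Proofs

### A.1 Details for Section 3

#### Proof of Lemma 3.2

A final coalgebra is simple, and every simple coalgebra embeds into it. This gives the first claim.

Suppose that some set is not realizable. Then there is only a set of behaviours, since otherwise simple quotients of coproducts would be arbitrarily large. Take a coproduct of coalgebras exhibiting all behaviours, and let $Z$ be its simple quotient.

For any coalgebra $C$, the simple quotient map of $C+Z$ restricts to a bijection on $Z$. Bijective morphisms are isomorphisms, so we obtain a morphism $C\to Z$. It is unique because morphisms preserve behaviours and $Z$ is simple. Hence $Z$ is final. ∎

#### Proof of Lemma 3.3

Let $f\colon X\to Y$, $B\subseteq Y$, and $a\in FX$ with $Ff(a)\in FB$. Put $A=f^{-1}[B]$. We must show that $a\in FA$. By composing $f$ with the map that is $0$ on $B$ and $1$ elsewhere, we may assume that $Y=\{0,1\}$ and $B=\{0\}$.

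Put $e_0=Ff(a)\in F\{0\}$. Since $|F1|\ge2$, we can choose $e_1\in F\{1\}$ such that $e_0$ and $e_1$ have different images in $F1$. Make $Y$ a coalgebra by $i\mapsto e_i$. Morphisms preserve the image of a transition in $F1$, so $0$ and $1$ are not behaviourally equivalent. Moreover, $\{0\}$ is a subcoalgebra.

Define a coalgebra on $C=X+\{*\}$ as follows. The transition of $*$ is $a$. The transition of $x\in X$ is the element of $F\{x\}$ that corresponds to $e_{f(x)}$ under the bijection $\{x\}\to\{f(x)\}$. The extension of $f$ by $*\mapsto0$ is then a morphism $C\to Y$.

By completeness, some bisimulation $r\colon C\nrightarrow\{0\}$ contains $(*,0)$. By soundness, $\pi_1[r]\subseteq A+\{*\}$. Since $a$ lies in the image of $F\pi_1$, we conclude that
$$a\in F(A+\{*\})\cap FX=FA.\qquad∎$$

#### Proof of Lemma 3.4

Let $Ff(a)=Fg(b)=w$. If $W=\emptyset$, then $X=Y=\emptyset$ and $w$ is a coupling. So let $W\neq\emptyset$. By realizability and Lemma 2.1, we may assume that $W\subseteq S$ for a simple coalgebra $(S,\sigma)$ with a state $s$ such that $\sigma(s)=w$.

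Put $C=X+Y+S+\{*,*'\}$. Let $h\colon C\to S$ be $f$ on $X$, $g$ on $Y$, and the identity on $S$, and put $h(*)=h(*')=s$. Define
$$\gamma(*)=a,\qquad\gamma(*')=b,\qquad\gamma(u)=\sigma(h(u))\in FS\subseteq FC\quad\text{for all other }u.$$
Then $h$ is a morphism and $S$ is a subcoalgebra of $C$. Thus the graph of $h$ and its converse are bisimulations on $C$.

By transitivity, some bisimulation $r$ on $C$ contains $(*,*')$. Choose $c\in Fr$ with projections $a$ and $b$. By soundness and simplicity of $S$, $u\mathrel rv$ implies $h(u)=h(v)$.

It remains to remove the auxiliary states. Choose a retraction $\rho\colon S\to W$ and sections $m\colon W\to X$ of $f$ and $n\colon W\to Y$ of $g$. Let $p\colon C\to X$ be the identity on $X$ and $m\cdot\rho\cdot h$ elsewhere. Let $q\colon C\to Y$ be the identity on $Y$ and $n\cdot\rho\cdot h$ elsewhere. Then
$$f\cdot p=\rho\cdot h=g\cdot q,$$
so $k(u,v)=(p(u),q(v))$ defines a map $k\colon r\to X\times_WY$. The projections of $Fk(c)$ are $Fp(a)=a$ and $Fq(b)=b$. ∎

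#### Proof of Proposition 3.5

Let $V$ be a realizable support of $w=Ff(a)=Fg(b)$. Then $W_0=V\cap f[X]\cap g[Y]$ is also a realizable support of $w$. By Lemma 3.3, we have $a\in F(f^{-1}[W_0])$ and $b\in F(g^{-1}[W_0])$.

The restrictions of $f$ and $g$ to these inverse images are surjections onto $W_0$. Completeness makes bisimilarity transitive, so Lemma 3.4 gives a coupling for the restrictions. Their pullback is a subset of $X\times_WY$, so this is also a coupling for $f$ and $g$. ∎

#### Proof of Theorem 3.6

*Claim 1.* If $F1=\emptyset$, then $F$ is constantly empty and both conditions hold. If $|F1|=1$, then the one-point coalgebra is final, so all states are equivalent. The surjectivity condition makes the full relation between any two non-empty coalgebras a bisimulation.

Conversely, let $X,Y$ be non-empty, $a\in FX$, and $b\in FY$. Equip $X$ and $Y$ with the constant transition maps $a$ and $b$. Completeness gives a non-empty bisimulation $r$, and hence an element of $Fr\subseteq F(X\times Y)$ with projections $a$ and $b$.

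*Claim 2.* Necessity follows from Proposition 3.5. For sufficiency, let $(C,\gamma)$ and $(D,\delta)$ be coalgebras, and let $f\colon C\to S$, $g\colon D\to S$ be the components of the simple quotient of $C+D$. Behavioural equivalence between $C$ and $D$ is the relation $C\times_SD$. For $(x,y)$ in this relation, $(\gamma(x),\delta(y))$ is a matching pair. It has a coupling because $S$ is realizable. Thus $C\times_SD$ is a bisimulation. ∎

#### Proof of Corollary 3.8

We use the following published facts.

- Similarity for a connector is closed under behavioural equivalence on both sides [19].
- $\mathsf{Id}^{\mathsf c}_F$ is a symmetric lax extension, so its similarity is reflexive. It preserves diagonals if some lax extension of $F$ does [19].
- A functor that preserves inverse images has a diagonal-preserving lax extension [9].
- A symmetric diagonal-preserving lax extension is sound and complete [18].

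The implication 3 ⇒ 2 is trivial. The implication 2 ⇒ 1 follows from the first fact and reflexivity of bisimilarity.

For 1 ⇒ 3, it suffices to show that $\mathsf{Id}^{\mathsf c}_F$ is sound and complete. Completeness follows from the first two facts. Soundness is trivial if $|F1|\le1$. Otherwise it follows from Lemma 3.3 and the last three facts. ∎

### A.2 Details for Section 4

#### Proof of Lemma 4.2

Let $X$ be the underlying set of $\mathcal F$.

*Claim 1.* Let $\mathcal G$ be an image of $\mathcal F$ on $\kappa$. For $g\colon\kappa\to\kappa$, the filter $\mathcal G_g=\langle\mathrm{id},g\rangle_*\mathcal G$ is an image of $\mathcal F$ on $\kappa\times\kappa$. There are therefore at most $\kappa$ such filters. List them, possibly with repetitions, as $\mathcal G_{g_\xi}$ for $\xi<\kappa$.

For each $\eta<\kappa$, choose
$$g(\eta)\in\kappa\setminus\{g_\xi(\eta)\mid\xi\le\eta\}.$$
Then $\mathcal G_g=\mathcal G_{g_\xi}$ for some $\xi$, and this filter contains the graph of $g_\xi$. Hence
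$$\{\eta\mid g(\eta)=g_\xi(\eta)\}\in\mathcal G .$$
All elements of this set are below $\xi$, so it has cardinality less than $\kappa$.

*Claim 2.* A least member of $\mathcal F$ could be mapped onto $\kappa$. The resulting image filter would be $\{\kappa\}$, contradicting Claim 1.

*Claim 3.* Put $\lambda=|A|$. All members of $\mathcal F$ have cardinality at least $\lambda$. Hence $\mathcal F$, together with the complements of all sets of cardinality less than $\lambda$, has the finite intersection property. Extend this family to an ultrafilter $\mathcal V$ on $X$. The restriction of $\mathcal V$ to $A$ is uniform.

Suppose that sets $A_\xi$, $\xi<\kappa$, witness its $\kappa$-regularity. Then $f(x)=\{\xi\mid x\in A_\xi\}$ maps $X$ into the set of finite subsets of $\kappa$, which has cardinality $\kappa$. By Claim 1, there is a family $B$ of fewer than $\kappa$ finite sets such that $f^{-1}[B]\in\mathcal F$. Choose $\xi\in\kappa\setminus\bigcup B$. Then $A_\xi$ and $f^{-1}[B]$ are disjoint members of $\mathcal V$, a contradiction.

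*Claim 4.* We first show that every image $\mathcal G$ of $\mathcal F$ on $\mathbb N$ has a finite member. Suppose not. Take $2^{\aleph_0}$ infinite subsets of $\mathbb N\subseteq\kappa$ with pairwise finite intersections. For each such set $D$, let $e_D\colon\mathbb N\to\kappa$ be an injection with image $D$. The filter $(e_D)_*\mathcal G$ contains $D$ but no finite set. These filters are therefore pairwise distinct, contradicting $\kappa<2^{\aleph_0}$.

It follows that every map $X\to\mathbb N$ is constant on a member of the ultrafilter $\mathcal V$ above. So the restriction of $\mathcal V$ to $A$ is countably complete. It is non-principal because it is uniform. ∎

#### Proof of Theorem 4.4

Sufficiency follows from Theorem 3.6. Suppose that $F$ is bisimulation-complete but does not preserve weak pullbacks. By Proposition 3.5, some $w\in FW$ has no realizable support. By Lemma 3.2, $F$ then has a final coalgebra $Z$, which excludes case 1. Put $\kappa=|Z|=|FZ|$ and $\mathcal F=\mathrm{Supp}(w)$. Every member of $\mathcal F$ has cardinality greater than $\kappa$. In particular, $\mathcal F$ is proper.

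We show that $\kappa$ is infinite. By Lemma 3.3, equation (2.1) holds. For $z\in Z$, let $c_z\colon W\to Z$ be constant with value $z$. Then $\mathrm{Supp}(Fc_z(w))$ is the principal ultrafilter at $z$. So the elements $Fc_z(w)$ are pairwise distinct, and they all have the same image in $F1$. Since $F1\neq\emptyset$, the set $Z$ is non-empty, so $FZ\to F1$ is surjective. As $|F1|\ge2$, the injection $z\mapsto Fc_z(w)$ misses an element of $FZ$. Together with $FZ\cong Z$, this makes $Z$ infinite.

By (2.1), every image of $\mathcal F$ on $Z$ is the filter of supports of one of the $\kappa$ elements of $FZ$. Hence $\mathcal F$ is $\kappa$-hidden. Let $A\in\mathcal F$ have least cardinality. We exclude the remaining cases.

*Case 2.* By Lemma 4.2(2), $w$ has no least support. So $\kappa<|A|\le2^{\aleph_0}$. By Lemma 4.2(4), $A$ carries a non-principal countably complete ultrafilter, which is impossible at this cardinality.

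*Case 3.* Lemma 4.2(4) yields a measurable cardinal.

*Case 4.* Lemma 4.2(3) contradicts Theorem 4.3, since $\kappa<|A|$. ∎

#### Proof of Theorem 4.6

It follows directly from the definition that $\mathcal W$ is a countably complete ultrafilter with $(\pi_1)_*\mathcal W=(\pi_2)_*\mathcal W=\mathcal U$. It does not contain the diagonal, since $\mathcal U$ is non-principal.

We identify an ultrafilter on $A\subseteq X$ with the ultrafilter it generates on $X$. Changing $p$ outside a member of $\mathcal W$ does not change $p_*\mathcal W$. Hence $u\in EX$ belongs to $EA$ iff $A\in u$, and $F$ satisfies our convention on intersections. Every element has a support of cardinality at most $|I|$, so $F$ is accessible. For countable $X$, the set $EX$ consists of exactly the principal ultrafilters $\dot x$, $x\in X$. In particular, $|F1|=2$.

*The final coalgebra.* Equip $N=\mathbb N\cup\{\infty\}$ with the transitions
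$$0\mapsto *\in1,\qquad n+1\mapsto\dot n,\qquad\infty\mapsto\dot\infty .$$
For a coalgebra $(C,\gamma)$, put
$$C_0=\{x\mid\gamma(x)=*\},\qquad C_{n+1}=\{x\mid\gamma(x)\in EC\text{ and }C_n\in\gamma(x)\}.$$
By induction, these sets are pairwise disjoint. Let $C_\infty$ be the complement of their union. For $x\in C_\infty$, the ultrafilter $\gamma(x)$ contains no $C_n$ with $n\in\mathbb N$. By countable completeness, it contains $C_\infty$.

The map $C\to N$ with fibres $C_n$, $n\in N$, is therefore a morphism. The fibres over $\mathbb N$ of any morphism $C\to N$ satisfy the displayed recursion, so this morphism is unique. Thus $N$ is final.

*Completeness.* By Theorem 3.6, it suffices to treat $f\colon X\to W$ and $g\colon Y\to W$ with $W$ countable. The matching pair $(*,*)$ has the coupling $*$. Any other matching pair has the form $(p_*\mathcal W,q_*\mathcal W)$, with
$$(f\cdot p)_*\mathcal W=(g\cdot q)_*\mathcal W=\dot w$$
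for some $w\in W$. So $f\cdot p$ and $g\cdot q$ both have value $w$ on some $J\in\mathcal W$. Redefine $p$ and $q$ outside $J$ by their values at a fixed point of $J$. Then $\langle p,q\rangle$ maps $I$ into $X\times_WY$, and $\langle p,q\rangle_*\mathcal W$ is a coupling.

*Failure of weak pullback preservation.* We use the classical rigidity property of ultrafilters [6]: if $\mathcal V$ is an ultrafilter on $I$ and $p\colon I\to I$ satisfies $p_*\mathcal V=\mathcal V$, then $\{i\mid p(i)=i\}\in\mathcal V$.

The pair $(\mathcal W,\mathcal W)\in EI\times EI$ is matching for $\pi_2\colon I\to T$ and $\pi_1\colon I\to T$. A coupling would have the form $\langle p,q\rangle_*\mathcal W$ for maps $p,q\colon I\to I$ such that
$$\pi_2\cdot p=\pi_1\cdot q,\qquad p_*\mathcal W=q_*\mathcal W=\mathcal W .$$
By rigidity, $p$ and $q$ are both the identity on some member of $\mathcal W$. On that member, $\pi_2=\pi_1$. So $\mathcal W$ contains the diagonal, a contradiction. ∎

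### A.3 Details for Section 5

#### Proof of Theorem 5.1

The implication 1 ⇒ 2 is clear. For 3 ⇒ 1, weak preservation of kernel pairs makes the kernel of the simple quotient map a bisimulation.

For 2 ⇒ 3, let $f\colon X\to W$ and $Ff(a)=Ff(b)$. Since there are infinitely many behaviours, a union of two realizable sets is realizable. So $a$ and $b$ have a common realizable support $X_0$. Apply Lemma 3.4 to two copies of the surjection $X_0\to f[X_0]$. ∎

#### Details for Example 5.2

The assignment $Q$ is functorial because a non-injective map remains non-injective under postcomposition. For countable $X$, we have $QX=\{0\}$. The projection $FX\to1+X$ is thus bijective for $X=N=\mathbb N\cup\{\infty\}$. Consequently, the final coalgebra $N$ of $1+(-)$ is also final for $F$.

*Conditions 1 and 2.* Let $h\colon(C,\gamma)\to N$ be a morphism, with kernel $r$. We show that $r$ is a bisimulation. Let $e\colon C\to C$ send each state to a chosen representative of its $r$-class. Then $e$ has countable image, so $Qe=0$.

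Let $x\mathrel ry$. Either both transitions are $*$, or $\gamma(x)=(x',a)$ and $\gamma(y)=(y',b)$ with $x'\mathrel ry'$. In the second case,
$$c=Q\langle\mathrm{id},e\rangle(a)+Q\langle e,\mathrm{id}\rangle(b)\in Qr$$
has projections $a$ and $b$. So $((x',y'),c)$ is the required coupling.

*Failure of condition 3.* Let $f\colon\omega_1\times2\to\omega_1$ be the projection, and put $u_i(\xi)=(\xi,i)$. The elements $a=u_0+u_1$ and $b=u_0+2u_1$ both map to $2\cdot\mathrm{id}$ under $Qf$.

Suppose that they have a coupling $c$. If $\langle u,v\rangle$ occurs in $c$ and one of $u,v$ is some $u_i$, then $f\cdot u=f\cdot v=\mathrm{id}$, so both are injective. Non-zero coefficients cannot cancel in $M$, so both belong to $\{u_0,u_1\}$. The coefficients of the $\langle u_i,u_j\rangle$ in $c$ thus form a matrix with row sums $(1,1)$ and column sums $(1,2)$.

The row sums force two entries to be $1$ and the others to be $0$. The column sums are then $(1,1)$, $(2,0)$, or $(0,2)$, a contradiction. Pairing $a$ and $b$ with the same point gives a matching pair for $F$ without a coupling.

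#### Proof of Theorem 5.3

Sufficiency is proved in [10]. Let $R$ be sound and complete. Let $f\colon X\to Y$ restrict to a bijection $A=f^{-1}[B]\to B$, and let $a\in FX$ with $Ff(a)\in FB$. We must show that $a\in FA$.

Replacing $X$ by a finite support of $a$, and $B$ by its intersection with the image of this support, we may assume that $X$ is finite. Put $U=X\setminus A$. Let $k\colon X\to A+1$ fix $A$ and collapse $U$ to the extra point. Then $k=k'\cdot f$ for a map $k'$ with $k'[B]\subseteq A$. Hence $b=Fk(a)$ lies in $FA$. We show that $a=b$.

By the hypothesis and Lemma 2.1, we may assume that $A\subseteq D$ for a finite simple coalgebra $D$ containing a state $d$ with transition $b$. Embed $D$ as a subcoalgebra in a simple coalgebra $(S,\sigma)$ with $|S\setminus D|>|U|$. Such an $S$ is obtained as the simple quotient of the coproduct of $D$ with a large enough simple coalgebra.

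For each map $j\colon U\to S\setminus D$, define a coalgebra $C_j$ on the set $S+U+\{*\}$. Its transitions are given by $\sigma$ on $S$, by $\sigma\cdot j$ on $U$, and by $a$ at $*$. Put $h_j=[\mathrm{id},j]\colon S+U\to S$. We claim that
$$*\in C_j\text{ is behaviourally equivalent to }d\quad\iff\quad Fh_j(a)=b. \tag{A.1}$$
If the equation holds, then $h_j$ extends to a morphism by $*\mapsto d$. Conversely, Lemma 2.1 extends $S$ to a simple coalgebra with a state $s$ whose transition is $Fh_j(a)$. Then $h_j$ extends to a morphism by $*\mapsto s$, and equivalence of $*$ and $d$ forces $s=d$. This proves (A.1).

First take $j$ constant. The restriction of $h_j$ to $X$ factors through $k$ by a map that fixes $A$, so $Fh_j(a)=b$. By (A.1) and completeness, some $R$-simulation $r\colon C_j\nrightarrow D$ contains $(*,d)$. No state in $U$ is equivalent to a state in $D$. By soundness, $r$ therefore involves no state in $U$.

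Now take $j$ injective. This changes only the transitions of states in $U$, so $r$ is still an $R$-simulation. By soundness and (A.1),
$$Fh_j(a)=b=Fh_j(b).$$
Since $h_j$ is now injective on $X$, we obtain $a=b$. ∎

### A.4 Details for Section 6

#### Proof of Theorem 6.2

The definition of composition gives $(s\times L)\cdot(t\times K)=(s\cdot t)\times(L\cdot K)$.

*Sufficiency.* Let $r$ be a non-empty simulation for this connector from $(X,\langle l,\gamma\rangle)$ to $(Z,\langle n,\varepsilon\rangle)$. We equip $r_\bot$ with labels and transitions.

- For $(x,z)\in r$, choose a label $m$ such that $l(x)\mathrel tm\mathrel sn(z)$. By hypothesis, we can choose a transition $b\in Gr_\bot$ such that $\gamma(x)\mathrel{Kt_r}b\mathrel{Ls_r}\varepsilon(z)$.
- For $(x,\bot)$ with $x\in X$, choose a label $m$ such that $l(x)\mathrel tm$, using left totality. By seriality, choose $b_0\in GX_\bot$ such that $\gamma(x)\mathrel{K\iota}b_0$. The map $j\colon X_\bot\to r_\bot$ given by $j(u)=(u,\bot)$ satisfies $j^\circ\cdot t_r=\iota$. Naturality gives $\gamma(x)\mathrel{Kt_r}Gj(b_0)$, and we take $Gj(b_0)$ as the transition.
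- Treat $(\bot,z)$ with $z\in Z$ symmetrically.
- Give $(\bot,\bot)$ the label and transition of any element of $r$.

Then $t_r$ is a $(t\times K)$-simulation and $s_r$ is an $(s\times L)$-simulation. Each $(x,z)\in r$ is thus an intermediate state between $x$ and $z$.

*Necessity.* The inclusion $Ls_r\cdot Kt_r\subseteq(L\cdot K)r$ holds by definition. For the converse, let $r\colon X\nrightarrow Z$ be non-empty and $a\mathrel{(L\cdot K)r}c$. Consider the labelled variant $(t_r\times K,s_r\times L)$. Equip $X$ with the structure $x\mapsto(x,a)$, and $Z$ with $z\mapsto(z,c)$. Then $r$ is a simulation for the composite connector.

Fix $(x,z)\in r$. By hypothesis, there are a coalgebra $(Y,\langle m,\delta\rangle)$, a state $y$, and simulations $t',s'$ such that $x\mathrel{t'}y\mathrel{s'}z$. The conditions on labels say that
$$t'\subseteq m^\circ\cdot t_r,\qquad s'\subseteq s_r\cdot m .$$
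The conditions on transitions give $a\mathrel{Kt'}\delta(y)\mathrel{Ls'}c$. By monotonicity and naturality,
$$a\mathrel{Kt_r}Gm(\delta(y))\mathrel{Ls_r}c.\qquad∎$$
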